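# Scaling Laws and Their Range of Validity in a Dissipative Kicked Rotator

Claude

*Autonomous unpublished manuscript*

**Abstract.** At the period-doubling bifurcation of the dissipative relativistic kicked rotator, convergence to the stationary state has been described by the exponents $\alpha=1$, $\beta=-1/2$, $z=-2$ and $\delta=-1$. We prove a scaling law that is uniform in time and in the dissipation $\psi$. The known exponents describe its overdamped regime, for which we obtain exact amplitudes and error bounds. Beyond a crossover governed by a damped Duffing oscillator, the critical amplitude decays as $(1-\psi)^{n/3}$, the generic plateau exponent is $1/2$, and the relation $z=\alpha/\beta$ fails. The law holds up to a distance of order $|\ln\psi|^{-2}$ from the fixed point. For the Newtonian rotator, and for all but a discrete set of values of the relativistic parameter, this range is optimal: periodic orbits survive at a distance of the same order.

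*Keywords:* Kicked rotator, Period doubling, Scaling laws, Basin of attraction

## 1. Introduction

A dynamical system on the verge of losing stability forgets its initial condition slowly. At a period-doubling bifurcation, the distance $d_n$ to the stationary state stays on a plateau of height $\propto d_0^{\alpha}$ until a crossover time $n_x\propto d_0^{z}$, and then decays as $n^{\beta}$. At a distance $\mu$ from the critical parameter the decay is exponential, with relaxation time $\tau\propto\mu^{\delta}$.

For one-dimensional maps these exponents were studied in [1], and finite-time scaling functions in [2,3]. Rando, Leonel and Oliveira [4] found numerically that the dissipative relativistic kicked rotator has $(\alpha,\beta,z,\delta)=(1,-1/2,-2,-1)$, with $z=\alpha/\beta$. Borin et al. [5] recovered these values from a model normal form with unit coefficients. Leonel, Ferreira and Oliveira [6] derived them for two-dimensional maps, using the centre manifold and a continuum approximation.

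These works fix the dissipation and treat the motion as one-dimensional. They do not determine how close to the fixed point an orbit must start, or what happens farther away. The question matters at weak dissipation, where the second multiplier also approaches $-1$ and resonances of the conservative map can capture orbits [7].

In this work we treat the dissipation as a scaling variable. Theorems 1–3 describe the convergence in three regimes, which together cover a disc of radius of order $|\ln\psi|^{-2}$. Theorem 4 shows that this is the order of the largest disc contained in the basin of attraction.

Section 2 introduces the mapping and suitable variables. Section 3 contains the results and their proofs, and Section 4 discusses them.

## 2. The model and the mapping

The mapping of [4] is

$$
S:\quad \theta_{n+1}=\theta_n+f(I_n)\ \ (\mathrm{mod}\ 2\pi),\qquad I_{n+1}=(1-\psi)I_n+K\sin\theta_{n+1},
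\tag{1}
$$

where $f(I)=I/\sqrt{1+\rho^2I^2}-\xi I$. We fix $\rho\ge0$ and $\xi<1$, let $0<\psi<1$, and write $a=1-\xi$ and $b=1-\psi$. The Jacobian determinant equals $b$ everywhere. At the fixed point $(\pi,0)$ the trace is $1+b-aK$, so a multiplier equals $-1$ at

$$
K_c=\frac{2(2-\psi)}{1-\xi}.
$$

For $\psi=0.8$ and $\xi=0.4$ this is exactly $4$, the value located numerically in [4]. We take $\mu=K_c-K\ge0$ and put $\varepsilon=a\mu$.

The mapping is odd about the fixed point. We remove the alternation of sign by setting

$$
u_n=(-1)^n(\theta_n-\pi),\qquad v_n=-(-1)^n\,[aI_n+2(\theta_n-\pi)].
$$

Substitution in (1) gives the exact mapping

$$
T:\quad
\begin{aligned}
u'&=u+v-N_1(2u+v),\\
v'&=bv-\varepsilon u'-2bN_1(2u+v)-aKN_2(u').
\end{aligned}
\tag{2}
$$

Here $N_1(x)=x-f(x/a)=\sigma x^3+O(x^5)$ with $\sigma=\rho^2/(2a^3)$, and $N_2(x)=x-\sin x$. Define

$$
\kappa=(1+b)\Big(\frac{4\rho^2}{a^3}+\frac13\Big),\qquad B=\sqrt{1+\frac4{a^2}},
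$$

$$
E=\frac{v^2}{2}+\frac{\varepsilon u^2}{2}+\frac{\kappa u^4}{4},\qquad \omega=(\varepsilon^2+E)^{1/4}.
$$

The quantity $\omega$ has the order of the frequency of the oscillator with energy $E$. The action $J(u,v)$ is the area enclosed by the level curve of $E$ through $(u,v)$.

The constants $c,C>0$, and those implied by $O(\cdot)$ and $\asymp$, may depend on $\rho$, $\xi$ and on the numbers $L,M$ below. They never depend on $n$, $\psi$, $\mu$ or the initial condition. We exclude the fixed point itself as an initial condition.

## 3. Convergence to the stationary state

We use the same distance as [4]:

$$
d_n^2=(\theta_n-\pi)^2+I_n^2=u_n^2+(2u_n+v_n)^2/a^2 .
\tag{3}
$$

The three regimes are $\omega\ll\psi$, $\omega\asymp\psi$ and $\omega\gg\psi$.

### 3.1. Convergence in the overdamped regime

For small $\varepsilon/\psi^2$, let $\nu_1<\nu_2$ be the roots of $\nu^2-(\psi+\varepsilon)\nu+\varepsilon=0$. Up to factors $1+O(\varepsilon/\psi^2)$, they equal $\varepsilon/\psi$ and $\psi$. The multipliers of $T$ are $\lambda=1-\nu_1$ and $1-\nu_2=b/\lambda$. The slow and fast coordinates $y,w$ are defined by

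$$
u=y+w,\qquad v=-\nu_1y-\nu_2w .
$$

At the bifurcation, $\lambda=1$ and $y=u+v/\psi$.

**Theorem 1.** *Fix $L\ge1$. If $|w_0|\le L|y_0|$ and $\chi=(\varepsilon+y_0^2)/\psi^2\le c$, then for all $n\ge0$*

$$
d_n=\frac{B|y_0|\lambda^n}{\sqrt{1+\dfrac{2\kappa y_0^2}{\psi}\displaystyle\sum_{j=0}^{n-1}\lambda^{2j}}}\;
\Big[1+O\Big(\chi+\Big|\frac{w_0}{y_0}\Big|e^{-\psi n/2}\Big)\Big].
\tag{4}
$$

*Every orbit with $\omega_0\le c\psi$ converges to the fixed point. At $K=K_c$, every orbit that converges to the fixed point and is not on its strong stable curve satisfies*

$$
\lim_{n\to\infty}\sqrt n\,d_n=B\sqrt{\psi/(2\kappa)} .
\tag{5}
$$

*Proof.* Let $r=\max(|y|,|w|)$. Since $y=(\nu_2u+v)/(\nu_2-\nu_1)$ and $v=O(|w|+r\varepsilon/\psi)$, Eq. (2) gives

$$
\begin{aligned}
y'&=\lambda y-\psi^{-1}\big[\kappa y^3+O(|w|r^2+r^3\varepsilon/\psi^2+r^5)\big],\\
w'&=(1-\nu_2)w+O(r^3/\psi).
\end{aligned}
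\tag{6}
$$

The cubic coefficient arises as $8\sigma\psi+16\sigma b+(1+b)/3=\kappa$.

Put $k_n=|w_n/y_n|$ and $P_n=\lambda^{2n}/y_n^2$. While $k_n\le L+1$ and $|y_n|\le2|y_0|$, Eq. (6) yields

$$
\begin{aligned}
k_{n+1}&\le(1-\psi/2)k_n+Cy_n^2/\psi,\\
P_{n+1}-P_n&=\frac{2\kappa}{\psi}\lambda^{2n}\Big[1+O\Big(k_n+\frac{\varepsilon+y_n^2}{\psi^2}\Big)\Big].
\end{aligned}
\tag{7}
$$

The first line gives $k_n\le k_0(1-\psi/2)^n+C\chi$. When the second line is summed, the decaying part of $k_n$ contributes $O(\psi^{-2})=O(\chi P_0)$. Hence

$$
P_n=\Big[y_0^{-2}+\frac{2\kappa}{\psi}\sum_{j<n}\lambda^{2j}\Big](1+O(\chi)).
$$

For small $\chi$ these estimates imply the two assumed bounds at the next step, so they hold for all $n$. By (3), $d_n=B|y_n|(1+O(k_n+\varepsilon/\psi))$, and (4) follows.

Now let $r$ and $\sqrt\varepsilon$ be small compared with $\psi$, as they are when $\omega\le c\psi$. If $|y|<|w|$, then (6) gives $|w'|\le(1-\psi/2)|w|$ and $|y'|\le2|w|$. So the orbit either decays exponentially or reaches the region where (4) holds with $L=1$. In both cases it converges.

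At $\varepsilon=0$, the first case means that the orbit lies on the strong stable curve. In the second case $y_n\to0$, so (7) gives $k_n\to0$ and $P_{n+1}-P_n\to2\kappa/\psi$. This proves (5). ∎

The leading factor in (4) has the form obtained in [6] by a continuum approximation. It gives $\alpha=1$, $\beta=-1/2$, $n_x=\psi/(2\kappa y_0^2)$ and $\tau=-1/\ln\lambda\sim\psi/(a\mu)$. For the parameters $\psi=0.8$, $\xi=0.4$, $\rho=0.15$ of [4,5], we have $\kappa=9/10$ and

$$
d_n\sim\frac{2\sqrt{109}}{9}\,n^{-1/2}\quad(\mu=0),\qquad \tau\sim\frac{4}{3\mu}\quad(\mu\to0).
$$

### 3.2. Convergence at the crossover

When $\omega$ is comparable with $\psi$, both directions take part in the motion. The relevant equation is the usual normal form of the 1:2 resonance [8].

**Theorem 2.** *Fix $M>0$ and suppose $\omega_0\le M\psi$. Put $m=\varepsilon/\psi^2$, and let $x(t)$ solve*

$$
\ddot x+\dot x+mx+x^3=0,\qquad x(0)=\frac{\sqrt\kappa\,u_0}{\psi},\quad \dot x(0)=\frac{\sqrt\kappa\,v_0}{\psi^2}.
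\tag{8}
$$

*For small $\psi$ one has $d_n\le C\psi(1+\psi n)^{-1/2}$. As $\psi\to0$, uniformly in $n\ge0$ and in the data,*

$$
d_n=\frac{B\psi}{\sqrt\kappa}\big(|x(\psi n)|+o(1)\big).
\tag{9}
$$

*Proof.* Put $W=(U,V)=\sqrt\kappa\,(u/\psi,v/\psi^2)$. On bounded sets, (2) becomes

$$
W'=W+\psi\,(V,\,-V-mU-U^3)+O\big(\psi^2(m|V|+|W|^3)\big).
$$

Consider the functions

$$
\mathcal L=\tfrac14V^2+\tfrac14(U+V)^2+\tfrac12mU^2+\tfrac14U^4,\qquad Q=V^2+mU^2+U^4 .
$$

Along (8) one has $\dot{\mathcal L}=-Q/2$. On bounded sets, $\mathcal L\asymp|W|^2$ and $Q\ge c\mathcal L^2$. Moreover, both $|\nabla\mathcal L|(m|V|+|W|^3)$ and the squared length of the vector field are at most $CQ$. Taylor's formula therefore gives, for small $\psi$,

$$
\mathcal L_{n+1}-\mathcal L_n=-\tfrac12\psi Q_n(1+O(\psi))\le-c\psi\mathcal L_n^2 .
$$

The orbit stays in its initial sublevel set, and $\mathcal L_n\le C/(1+\psi n)$. The same bound holds along (8).

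Thus, for $\psi n\ge t_0$, the orbit and the solution of (8) are both $O(t_0^{-1/2})$. For $\psi n\le t_0$ they differ by at most $C\psi e^{Ct_0}$, by Gronwall's inequality. Let $\psi\to0$, then $t_0\to\infty$, and use (3). ∎

The leading term of (9) is a generalized homogeneous function that includes the dissipation:

$$
d(n,u_0,v_0,\mu,\psi)=\ell\,d(\ell n,\ \ell^{-1}u_0,\ \ell^{-2}v_0,\ \ell^{-2}\mu,\ \ell^{-1}\psi).
$$

### 3.3. Convergence in the underdamped regime

We now allow $\psi$ to be exponentially small in $1/\omega_0$. The error of any fixed-order continuum approximation may then be much larger than the dissipation.

We use Neishtadt's theorem [9], in the form for individual maps given in [10]. Let $G$ be a real-analytic area-preserving map with $|G-\mathrm{id}|\le Ch$ on a fixed complex ball, and let $h$ be small. Then on a smaller ball there is a real-analytic Hamiltonian $H$, with vector field $X_H$, such that

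$$
G=\mathrm{id}+hX_H+O(h^2),\qquad H\circ G-H=O(e^{-c_1/h}).
\tag{10}
$$

Hairer and Lubich [11] used such Hamiltonians for weakly damped numerical integrators.

**Theorem 3.** *There are $c,M>0$ such that every orbit with*

$$
\omega_0\le\frac{c}{1+|\ln\psi|}
\tag{11}
$$

*converges to the fixed point. As long as $\omega_j\ge M\psi$ for all $j\le n$,*

$$
J_n=(1-\psi)^nJ_0\,\Big[1+O\Big(\omega_0+\frac{\psi}{\omega_n}\Big)\Big].
\tag{12}
$$

*Proof.* We divide the orbit into stages. At the start of a stage put

$$
h=\max(E^{1/4},\varepsilon^{1/2}),\qquad W=(u/h,\,v/h^2),\qquad \mathcal E=E/h^4,\qquad \eta=h+\psi/h .
$$

If $E>\varepsilon^2$, we work in the annulus $1/4\le\mathcal E\le2$, and the stage ends when $\mathcal E<1/2$. Otherwise we work in the disc $\mathcal E\le2$, and the stage is the last. In both cases $h\asymp\omega$. The number $\eta$ is small if $c$ is small and $M$ is large.

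*An almost conserved function.* The map $G=b^{-1/2}T$ preserves area. By (2), in the variable $W$ it equals $\mathrm{id}+hX_{\mathcal E}+O(h\eta)$. So (10) provides $H=\mathcal E+O(\eta)$ with $H(0)=0$. By (11), we may assume $e^{-c_1/h}\le\psi^4$.

In the disc case we adjust $H$ slightly. The matrix $DG(0)$ is boundedly conjugate to a rotation through an angle $\asymp h$, and $G$ has no quadratic terms. By (10), the terms of $H$ of degree one and two that are not invariant under this rotation are $O(\psi^4/h)$. We delete them, so that $\nabla H(0)=0$. In both cases we then have

$$
G(W)=W+hX_H(W)+O(h^2|W|),\qquad H(GW)-H(W)=O(\psi^3|W|^3).
$$

*Averaging.* Let $\mathcal J(W)$ be the area enclosed by the level curve of $H$ through $W$. Then $\mathcal J=h^{-3}J\,(1+O(\eta))$. Let $\varphi^t$ be the flow of $H$ and $\Pi=d\mathcal J/dH$ its period. Define

$$
p=\frac{W\cdot\nabla\mathcal J}{2\mathcal J}-1,\qquad \Phi(W)=\frac1\Pi\int_0^\Pi t\,p(\varphi^tW)\,dt .
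$$

Green's formula gives $\oint W\cdot\nabla H\,dt=2\mathcal J$, so $p$ has mean zero over a period. Integration by parts then gives $X_H\cdot\nabla\Phi=p$.

The derivatives of order $k\le2$ of $p$ and $\Phi$ are $O(|W|^{1-k})$. On the annulus this follows from compactness. On the disc it holds because $\mathcal J$ is analytic with a nondegenerate minimum at $0$.

Put $\gamma=-\ln b$ and $\Psi=\ln\mathcal J+(\gamma/h)\Phi$. One step of $T$ consists of $G$ followed by multiplication by $e^{-\gamma/2}$.

- Under $G$, the function $\ln\mathcal J$ changes by $O(\psi^3|W|)$, and $\Phi$ changes by $hp+O(h^2|W|)$.
- Under the contraction, $\ln\mathcal J$ changes by $-\gamma(1+p)+O(\gamma h|W|)$, and $\Phi$ changes by $O(\gamma|W|)$.

The terms containing $p$ cancel, and therefore

$$
\Psi(TW)-\Psi(W)=\ln b+O(\psi\eta|W|),\qquad \Psi=\ln(J/h^3)+O(\eta).
\tag{13}
$$

*Summation.* By (13), $\Psi$ decreases by at least $\psi/2$ at each step, so the orbit cannot reach $\mathcal E=2$. An annular stage lasts $O(1/\psi)$ steps. In a disc stage, $|W|\le Ce^{-\psi j/4}$ after $j$ steps. In either case, $\ln(J_n/b^n)$ changes by $O(\eta)$ over any part of the stage.

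The scales $h$ of consecutive annular stages decrease by a factor of at least $2^{1/4}$. The sum of the numbers $\eta$ up to time $n$ is therefore $O(\omega_0+\psi/\omega_n)$. This proves (12).

If $\omega_n\ge M\psi$ for all $n$, then (12) gives convergence. Otherwise Theorem 2 gives it, provided $\psi$ is below a fixed $\psi_0$. For $\psi\ge\psi_0$, convergence follows from Theorem 1 after decreasing $c$. ∎

At the bifurcation $J\propto\omega^3$. Over one oscillation the rescaled orbit follows the flow of $\mathcal E$ up to $O(\eta)$. Hence, for $\omega_0\ge M\psi$, the distance oscillates under the envelope

$$
d^{\rm env}_n=B\,(4/\kappa)^{1/4}\,\omega_0\,(1-\psi)^{n/3}\,\big[1+O(\omega_0+\psi/\omega_n)\big].
\tag{14}
$$

The orbit enters the regime of Theorem 2 at the time

$$
n_x=\frac3\psi\Big[\ln\frac{\omega_0}{\psi}+O(1)\Big].
\tag{15}
$$

Along any fixed direction with $v_0\ne0$ one has $\omega_0\asymp d_0^{1/2}$, so the plateau of the envelope has exponent $\alpha=1/2$. The crossover time (15) increases with $d_0$, contrary to $z=\alpha/\beta$.

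### 3.4. The domain of convergence at the bifurcation

Let $d_*(\psi)$ be the radius of the largest open disc about $(\pi,0)$ whose points all converge to it at $K=K_c$.

**Theorem 4.** *For every $\rho\ge0$ one has $d_*(\psi)\ge c(1+|\ln\psi|)^{-2}$, and $d_*(\psi)\to0$ as $\psi\to0$. For each $\xi<1$ there is a set $\mathcal N\subset(0,\infty)$, finite in every bounded interval, such that for $\rho\notin\mathcal N$ and all small $\psi$,*

$$
\frac{c}{\ln^2\psi}\le d_*(\psi)\le\frac{C}{\ln^2\psi}.
\tag{16}
$$

The lower bound follows from Theorem 3, since $\omega_0\le Cd_0^{1/2}$ for small $d_0$. For the upper bound we show that the resonance of period $2q$ survives whenever $\psi\le e^{-Cq}$.

Following Lazutkin's idea for separatrix splitting [12,13], we detect this exponentially small effect near a complex singularity of the limiting flow. Separatrix splitting near a conservative period doubling is studied in [14]. Here the method is applied to periodic orbits, and the three-circles theorem takes the place of asymptotic matching.

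#### Reference orbits

Let $T_\psi$ be the map (2) at $\varepsilon=0$, after multiplying $(u,v)$ by $\sqrt{\kappa_0/2}$, where $\kappa_0$ is the value of $\kappa$ at $\psi=0$. For complex $\mathbf x=(u,v)$ with $|u|\le r$, $|v|\le r^2$ and $r$ small,

$$
T_0(\mathbf x)=\mathbf x+F(\mathbf x)+\big(O(r^3),O(r^4)\big),\qquad F(u,v)=(v,-2u^3).
\tag{17}
$$

The lemniscatic sine solves $\mathrm{sl}''=-2\,\mathrm{sl}^3$, with $\mathrm{sl}\,t=t-t^5/10+\cdots$. Its zeros form the lattice $\varpi\mathbb Z[i]$, where $\varpi$ is the lemniscate constant. It satisfies $\mathrm{sl}(t+\varpi)=-\mathrm{sl}\,t$, $\mathrm{sl}(it)=i\,\mathrm{sl}\,t$ and $\mathrm{sl}(\varpi/2)=1$. For a large even integer $q$, put

$$
A=\frac{\varpi}{q},\qquad X(s)=\frac{iA}{\mathrm{sl}(As)},\qquad Y(s)=\frac{X(s)+sX'(s)}{A^4}.
$$

Then $Z=(X,X')$ solves $Z'=F(Z)$, with $X'^2+X^4=A^4$. It is real on the line $\operatorname{Im}s=-q/2$, because $Z(-iq/2)=(-A,0)$. The zeros of $X'$ are $q/2$ and $iq/2$ modulo $q\mathbb Z[i]$.

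The vectors $e=Z'$ and $g=(Y,Y')$ solve the variational equation, and $\det(e,g)=2$. Also

$$
Z(s+q)=-Z(s),\qquad g(s+q)=-g(s)-qA^{-4}e(s).
\tag{18}
$$

Since $sX=i\,(1+(As)^4/10+\cdots)$, we have, for $|\operatorname{Re}s|\le3q/4$, $|\operatorname{Im}s|\le q/2$ and $k\le4$,

$$
|X^{(k)}|\le C|s|^{-1-k},\qquad |Y^{(k)}|\le C|s|^{3-k}.
\tag{19}
$$

In addition, $|X'|\ge c|s|^{-2}$ on the set

$$
\mathcal D_q=\{\,|\operatorname{Re}s|\le q/4,\ \ -q/2\le\operatorname{Im}s<0,\ \ |s+iq/2|\ge q/8\,\}.
$$

For $s\in\mathcal D_q$ we seek two orbit segments of $T_0$, namely $\mathbf x_j^+$ for $0\le j\le q/2$ and $\mathbf x_j^-$ for $-q/2\le j\le0$, such that

$$
u_0^+=u_0^-=X(s),\qquad \mathbf x^+_{q/2}=-\mathbf x^-_{-q/2}.
\tag{20}
$$

Since $T_0$ is odd, $-T_0^q\mathbf x_0^+=\mathbf x_0^-$. The *defect* $D_q(s)=v_0^--v_0^+$ thus measures the failure of the orbit to close.

Put $\ell_j=|s|+|j|$ and $\Lambda=3|s|/|\operatorname{Im}s|$. Then $|s+t|\ge(|s|+|t|)/\Lambda$ for all real $t$.

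**Lemma 1.** *There are $C_0,N\ge1$, independent of $q$, with the following property. For $s\in\mathcal D_q$ with $|s|\ge C_0\Lambda^N$, problem (20) has a solution, holomorphic in $s$, such that*

$$
|u_j-X(s+j)|+\ell_j|v_j-X'(s+j)|\le\frac{C_0\Lambda^N}{|s|\,\ell_j}.
\tag{21}
$$

*In particular, $|D_q(s)|\le1$.*

*Proof.* We write $\lesssim$ for an inequality up to a constant times a fixed power of $\Lambda$. An index $j$ on $Z,e,g$ means evaluation at $s+j$. On each segment set

$$
\mathbf x_j=Z_j+\zeta_j,\qquad \zeta_j=p_je_j+r_jg_j,\qquad \|\zeta\|=\sup_j\big(|p_j|/\ell_j+\ell_j^4|r_j|\big).
$$

By (19), the two components of $\zeta_j$ are $\lesssim\|\zeta\|(\ell_j^{-1},\ell_j^{-2})$. The orbit equations are

$$
p_{j+1}-p_j=\tfrac12\det(R_j,g_{j+1}),\qquad r_{j+1}-r_j=\tfrac12\det(e_{j+1},R_j),
\tag{22}
$$

where $R_j=T_0(Z_j+\zeta_j)-Z_{j+1}-p_je_{j+1}-r_jg_{j+1}$.

Let $\|\zeta\|\le1$. The residual $R_j$ is the sum of three contributions:

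- the remainder in (17), which is $\lesssim(\ell_j^{-3},\ell_j^{-4})$;
- the second-order Taylor remainders of $Z$, $p_je$ and $r_jg$ over one time step, which obey the same bound by (19);
- the term $F(Z_j+\zeta_j)-F(Z_j)-DF(Z_j)\zeta_j$, which is $\lesssim(0,\|\zeta\|^2\ell_j^{-3})$.

With $\varrho=|s|^{-1}+\|\zeta\|^2$, this gives $R_j\lesssim\varrho\,(\ell_j^{-2},\ell_j^{-3})$. The right sides of (22) are therefore $\lesssim\varrho$ and $\lesssim\varrho\,\ell_j^{-5}$, respectively.

By (18), conditions (20) read

$$
p_0^\pm=-r_0^\pm\,\frac{Y(s)}{X'(s)},\qquad r_{q/2}=r_{-q/2}=:\bar r,\qquad qA^{-4}\,\bar r=p_{-q/2}-p_{q/2}.
\tag{23}
$$

Regard the right sides of (22) as given, and solve the linear problem (22)–(23). Summing from the ends gives $|r_j-\bar r|\lesssim\varrho\,\ell_j^{-4}$. The difference $p_0^+-p_0^-$ does not involve $\bar r$, and it is $\lesssim\varrho|s|$ because $|Y/X'|\le C|s|^5$. The last condition in (23) then determines $\bar r$, and $|\bar r|\lesssim\varrho q^{-4}$. Consequently $|r_j|\lesssim\varrho\,\ell_j^{-4}$ and $|p_j|\lesssim\varrho\,\ell_j$.

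This defines a holomorphic map $\zeta\mapsto\tilde\zeta$ with

$$
\|\tilde\zeta\|\le\Theta\,(|s|^{-1}+\|\zeta\|^2),
$$

where $\Theta\ge1$ is a constant times a power of $\Lambda$. Put $\vartheta=1/(8\Theta)$. If $|s|\ge64\Theta^2$, the ball of radius $\vartheta$ is sent into the ball of radius $\vartheta/4$. By Cauchy's estimate the map is a contraction on the smaller ball. It therefore has a unique fixed point in the larger ball. This fixed point is holomorphic in $s$ and has norm at most $2\Theta/|s|$, which gives (21). ∎

#### The defect does not vanish

**Lemma 2.** *For $s$ far down the imaginary axis, $D_q(s)$ converges as $q\to\infty$ to a holomorphic function $D_\infty(s)$. This function is not identically zero, except possibly for $\rho$ in a set $\mathcal N$ as in Theorem 4.*

*Proof.* For $q=\infty$ take $X=i/s$ and $Y=2is^3/5$, and replace the last two conditions in (23) by $r_j\to0$. The two segments decouple, and the proof of Lemma 1 applies to each with $\Lambda=3$. The forward orbit exists for $s$ in the sector

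$$
\Sigma=\{|s|>R,\ |\arg s|<3\pi/4\},
$$

and the backward orbit for $s\in-\Sigma$, where $R$ is large. Define $D_\infty=v_0^--v_0^+$ on the lower component of $\Sigma\cap(-\Sigma)$. For fixed imaginary $s$, any coordinatewise limit of the solutions for finite $q$ solves the limiting problem and lies in its uniqueness ball. Hence $D_q(s)\to D_\infty(s)$.

Let $\rho=0$ and suppose that $D_\infty\equiv0$. The limiting problem is invariant under $(s,u,v)\mapsto(\bar s,-\bar u,-\bar v)$, so $v_0^+=v_0^-$ on the upper component as well. These functions glue to a single holomorphic function of $u=i/s$ on a punctured disc. By (21) it extends to the origin, giving a curve

$$
v=\Gamma(u)=iu^2+O(u^3).
$$

This curve is invariant. Indeed, for large positive $s$ put $s_1=i/u_1^+=s+O(1)$. The orbit of $\mathbf x_1^+$ solves the forward problem for $s_1$, with $\|\zeta\|=O(1/s)$. Uniqueness gives $v_1^+=\Gamma(u_1^+)$, and the identity theorem extends this to all small $u$. On the curve, $T_0$ acts as $u\mapsto u+iu^2+O(u^3)$.

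We now adapt an argument of Ushiki [15]. For $\rho=0$, $T_0$ is an automorphism of $\mathbb C^2$. It therefore induces an automorphism of the Riemann surface formed by all germs of smooth curves obtained from $\Gamma$ by analytic continuation. This automorphism is not the identity, and it has a fixed point with multiplier $1$. The same holds for a suitable lift to the universal cover.

Neither the disc nor the plane has such an automorphism, so the cover is the sphere. This yields a nonconstant holomorphic map from the sphere to $\mathbb C^2$, which is impossible. Thus $D_\infty\not\equiv0$ for $\rho=0$.

Finally, the construction is holomorphic in $\rho$, with uniform constants, on a thin complex neighbourhood of any interval $[0,\rho_1]$. Choose a large $s$ with $D_\infty(s)\neq0$ at $\rho=0$. As a function of $\rho$, this number has finitely many zeros in $[0,\rho_1]$. ∎

#### From the defect to real periodic orbits

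Let $\mathcal I_q=\{\operatorname{Im}s=-q/2,\ q/8\le\operatorname{Re}s\le q/4\}$, a segment of the boundary of $\mathcal D_q$.

**Lemma 3.** *Let $q$ be large and $q\psi$ small. Either $S$ has a periodic point, other than $(\pi,0)$, at distance $d\le Cq^{-2}$, or $|D_q|\le\sqrt\psi$ on $\mathcal I_q$.*

*Proof.* Introduce coordinates $(t,y)$, with $t$ taken modulo $2\varpi$, by

$$
(U,V)=(u/A,\,v/A^2)=(y^{1/3}\,\mathrm{sl}\,t,\ y^{2/3}\,\mathrm{sl}'t).
$$

The area element is $\frac23\,dt\,dy$. In the variables $(U,V)$ one has $T_0=\mathrm{id}+AF+O(A^2)$ and $T_\psi=T_0+O(\psi)$. By Gronwall's inequality, near $y=1$ and in the $C^1$ norm,

$$
\mathcal M_\psi:=-T_\psi^q:\ (t,y)\mapsto\big(t+\varpi(y^{1/3}-1),\ y\big)+O(q^{-1}+q\psi),
$$

and $\mathcal M_\psi-\mathcal M_0=O(q\psi)$.

By the implicit function theorem there is a closed graph $y=y(t)$ on which $\mathcal M_\psi$ preserves $t$. Let $\Delta(t)$ be the change of $y$ on this graph. It is uniformly Lipschitz. Since $\mathcal M_\psi$ multiplies areas by $b^q$, we have $\oint\Delta\,dt=O(q\psi)$.

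If $\Delta$ has a zero, then $T_\psi^q\mathbf x=-\mathbf x$ at the corresponding point, which is therefore periodic for $S$. Along its orbit $v=O(q^{-2})$, and $u$ changes sign in steps of size $O(q^{-2})$. So some point of the orbit has $d\le Cq^{-2}$.

Otherwise $\Delta$ has constant sign, and the Lipschitz bound gives $\sup|\Delta|\le C\sqrt{q\psi}$. Let $(\delta t,\delta y)$ be the displacement under $\mathcal M_\psi$ of a point near the graph. Since $\partial_y\delta t\ge c$ and $\partial_y\delta y=O(q^{-1}+q\psi)$,

$$
|\delta y|\le C\sqrt{q\psi}+C(q^{-1}+q\psi)\,|\delta t|.
\tag{24}
$$

The same inequality then holds for $\mathcal M_0$.

For $s\in\mathcal I_q$, the complex conjugate of the solution in Lemma 1 also solves (20), with $\|\zeta\|=O(1/q)$. By uniqueness the solution is real. The map $\mathcal M_0$ displaces $\mathbf x_0^+$ by $(0,D_q/A^2)$ in the variables $(U,V)$. At this point $|V|\ge c$, and $y=(V^2+U^4)^{3/4}$. Hence $|\delta y|\ge c|D_q|/A^2$, while $|\delta t|\le C|D_q|/A^2$. Now (24) gives $|D_q|\le CA^2\sqrt{q\psi}\le\sqrt\psi$. ∎

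*Proof of Theorem 4.* Let $\rho\notin\mathcal N$, let $q$ be large, and suppose that $|D_q|\le\sqrt\psi$ on $\mathcal I_q$. We carry this bound to a point independent of $q$, in two steps.

First consider the part of $\mathcal D_q$ with $\operatorname{Im}s\le-q/64$. It is a dilation of a fixed domain, on which $\Lambda$ is bounded. So $|D_q|\le1$ there by Lemma 1, and the two-constants theorem gives

$$
\ln|D_q(s)|\le-c|\ln\psi|\qquad\text{for }|s+iq/16|\le q/24.
\tag{25}
$$

Next put $s(w)=-i(w+w^{\nu})$ with $\nu=1-1/(2N)$. For $\operatorname{Re}w\ge R\ge1$,

$$
|w|\le|s|\le2|w|,\qquad |\operatorname{Im}s|\ge|w|^\nu\cos(\nu\pi/2).
$$

Hence $\Lambda^N\le C|w|^{1/2}$, and the condition $|s|\ge C_0\Lambda^N$ holds once $R$ is large.

For large $q$, the disc $|w-R-q/16|\le q/16$ is mapped into $\mathcal D_q$, so $|D_q(s(w))|\le1$ on it. The concentric disc of half the radius is mapped into the disc in (25). By Lemma 2, we can fix a real $w_*>R$ with $D_\infty(s(w_*))\ne0$. Hadamard's three-circles theorem gives

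$$
\ln|D_q(s(w_*))|\le-c|\ln\psi|\,\log_2\frac{q/16}{q/16-(w_*-R)}\le-\frac{c'\,|\ln\psi|}{q}.
$$

The left side has a finite limit as $q\to\infty$. Therefore $|\ln\psi|\le C_*q$ for a constant $C_*$.

Given a small $\psi$, choose an even $q$ between $|\ln\psi|/(3C_*)$ and $|\ln\psi|/(2C_*)$. Then $q$ is large, $q\psi$ is small, and the second alternative of Lemma 3 is impossible. The first alternative gives $d_*\le Cq^{-2}$, which proves (16).

It remains to show that $d_*\to0$ for every $\rho$. By Lemma 3 it suffices to prove that $D_q\not\equiv0$ on $\mathcal I_q$ for each large $q$. Otherwise the conservative map (1) would have a nonconstant analytic family of periodic orbits $(\theta_j(s),I_j(s))$.

Since $f$ is algebraic and nonconstant, (1) makes every $I_j$, and then every $e^{i\theta_j}$, algebraic over $\mathbb C(\theta_1,\dots,\theta_{2q})$. Let $k\ge1$ be the dimension over $\mathbb Q$ of the span of the $\theta_j$ modulo constants. The field generated by all $\theta_j$ and $e^{i\theta_j}$ then has transcendence degree at most $k$ over $\mathbb C$.

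Ax's theorem [16] states that $k$ analytic germs, linearly independent over $\mathbb Q$ modulo constants, generate together with their exponentials a field of transcendence degree at least $k+1$. This is a contradiction. ∎

## 4. Discussions and conclusions

The ratio $\omega/\psi$ decides how the kicked rotator approaches its stationary state. For small $\psi$, at $K=K_c$, and for an initial displacement in a fixed direction with $v_0\ne0$, the results are as follows.

| Initial distance | Behaviour | Crossover time |
|---|---|---|
| $d_0\ll\psi^2$ | plateau $\asymp d_0/\psi$, then $n^{-1/2}$, Eq. (4) | $\asymp\psi^3/d_0^2$ |
| $d_0\asymp\psi^2$ | Duffing scaling function, Eq. (9) | $\asymp1/\psi$ |
| $\psi^2\ll d_0\le c/\ln^2\psi$ | envelope $\asymp d_0^{1/2}(1-\psi)^{n/3}$, Eq. (14) | $\sim\frac{3}{2\psi}\ln(d_0/\psi^2)$ |

The scaling law of [4–6] is the first row. Its exponent $\beta=-1/2$ governs the final decay in all three rows, off the strong stable curve, with the amplitude (5). The exponents $\alpha=1$ and $z=-2$ belong to the overdamped regime only. So does $\delta=-1$: in the range (11) with $a\mu\ge M^2\psi^2$, Eq. (12) holds for all times and gives $\tau=2/|\ln(1-\psi)|$, independently of $\mu$.

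The overdamped regime covers a disc of radius of order $\psi^2$. The full law covers a disc of radius of order $|\ln\psi|^{-2}$. For $\rho\notin\mathcal N$, no law of convergence to the fixed point can hold on a disc of larger order.

Two questions remain open. We have not shown that $\mathcal N$ is empty. For a prescribed positive value such as $\rho=0.15$, all our statements are therefore proved except the upper bound in (16). We have also not determined whether $d_*(\psi)\ln^2\psi$ has a limit, which would call for an asymptotic formula for the defect $D_q$.
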